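\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[The Lazer--McKenna conjecture in three dimensions]{Modulated filaments and the Lazer--McKenna conjecture for the exponential nonlinearity in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem
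\[
\Delta u+e^u=s\phi_1+h\ \text{ in }\Omega\subset\R^3,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\phi_1$ is a positive first eigenfunction of the Laplacian. We prove that for every $\delta>0$ and all large $s$ there are at least $s^{2-\delta}$ classical solutions, provided that $\Omega$ is uniformly convex, or is not simply connected, or belongs to a certain open and dense set of smooth domains. This establishes the Lazer--McKenna conjecture for the exponential nonlinearity in these domains, with no symmetry assumption and no gap condition on $s$. The solutions concentrate along closed geodesics of the boundary and oscillate rapidly along them.
\end{abstract}

\maketitle

\section{Introduction and main results}

An elliptic problem of Ambrosetti--Prodi type has the form
\begin{equation}\label{AP}
\begin{cases}
\Delta u+g(u)=s\phi_1+h,&x\in\Omega,\\
u=0,&x\in\partial\Omega.
\end{cases}
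\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $\phi_1>0$ is an eigenfunction for the first Dirichlet eigenvalue $\lambda_1$, the function $h\in C^\infty(\overline\Omega)$ is fixed, and
\[
\lim_{t\to-\infty}g(t)/t<\lambda_1<\lim_{t\to+\infty}g(t)/t .
\]
Its study goes back to \cite{AP}. Lazer and McKenna \cite{LM} conjectured that the number of solutions tends to infinity as $s\to+\infty$ if the second limit is infinite and $g$ does not grow too fast. Dancer and Yan \cite{DY1} proved this for subcritical powers. The conjecture has since been pursued for critical and supercritical nonlinearities as well, see \cite{DY2,WY} and the references in \cite{Z}.

This paper deals with the exponential nonlinearity,
\begin{equation}\label{P}
\begin{cases}
\Delta u+e^u=s\phi_1+h,&x\in\Omega,\\
u=0,&x\in\partial\Omega.
\end{cases}
\end{equation}
Put $\phi=\phi_1/\lambda_1$, and define $b>0$ by $\Delta\ln b=h$ in $\Omega$ and $b=1$ on $\partial\Omega$. The substitution $u=v-s\phi+\ln b$ turns \eqref{P} into
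\begin{equation}\label{Pv}
-\Delta v=b\,e^{-s\phi}e^v\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\end{equation}
The planar case was settled by del Pino and Mu\~noz.

\begin{thmA}[\cite{DM}]
Let $N=2$. For every integer $k\ge1$ and all large $s$, problem \eqref{P} has a solution $u_s$ with $\int_\Omega e^{u_s}\to8\pi k$ as $s\to+\infty$.
\end{thmA}

These solutions consist of $k$ bubbles which cluster at maximum points of $\phi_1$. For $N\ge3$ the nonlinearity is supercritical. Yang and Zhang \cite{YZ} proved the conjecture in domains with rotational symmetries, such as solid tori of revolution, where \eqref{P} reduces to a planar equation in divergence form; see also \cite{Z}. The results of \cite{DY2} for supercritical powers need partial symmetry too. We know of no result on the conjecture for \eqref{P} in a three-dimensional domain without symmetry.

The natural replacement for a planar bubble is a filament along a closed curve, and two difficulties then appear. First, the planar bubble has a negative eigenvalue, which produces resonances along the curve. For this reason constructions such as \cite{MM,DKW,DMP} exclude some values of the parameter, whereas the conjecture concerns all large $s$. Second, a domain may contain only finitely many suitable curves, so the multiplicity needs another source. We overcome both difficulties by exciting the resonant mode on purpose. Our filaments are strings of $n$ beads, and the integer $n$ can be chosen freely in a long interval.

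To state the results, let $K$ be the Gauss curvature of $\partial\Omega$ and let $l$ denote arc length. The Jacobi operator of a simple closed geodesic of $\partial\Omega$ is $-d^2/dl^2-K$, acting on periodic functions. The geodesic is nondegenerate if this operator is invertible. We consider three conditions.
\begin{enumerate}
\item[(G1)] $\partial\Omega$ contains a nondegenerate simple closed geodesic.
\item[(G2)] Some component of $\partial\Omega$ is not a sphere.
\item[(G3)] On some component of $\partial\Omega$, no shortest simple closed geodesic has lowest Jacobi eigenvalue equal to zero.
\end{enumerate}

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^3$ be a smooth bounded domain satisfying at least one of \textup{(G1), (G2), (G3)}, and let $0<\delta\le1/10$. For every sufficiently large $s$ there are a set $\mathcal I_s$ of at least $s^{2-\delta}$ consecutive integers and pairwise distinct solutions $u_{s,n}\in C^\infty(\overline\Omega)$, $n\in\mathcal I_s$, of \eqref{P}. Every sequence of these solutions with $s\to\infty$ has a subsequence along which
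\[
e^{u_{s,n}}\,dx\rightharpoonup8\pi\,\mathcal H^1|_\Gamma
\]
for a simple closed geodesic $\Gamma$ of $\partial\Omega$.
\end{theorem}

This yields the conjecture, with a polynomial lower bound, in the following classes of domains.

\begin{theorem}\label{thm2}
Let $\Omega\subset\R^3$ be a smooth bounded domain. In each of the following cases, for every $\delta>0$ and all large $s$, problem \eqref{P} has at least $s^{2-\delta}$ classical solutions.
\begin{enumerate}
\item $\Omega$ is not simply connected.
\item $K>0$ on some component of $\partial\Omega$; for instance, $\Omega$ is uniformly convex.
\item $\Omega$ satisfies \textup{(G1)}. These domains form an open and dense set in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not treat every domain. The case left open is the one in which all boundary components are spheres, all their simple closed geodesics are degenerate, and each component has a shortest one with lowest Jacobi eigenvalue exactly zero. We make no claim for $N\ge4$.
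\end{remark}

\begin{remark}
Several ingredients have precedents. Planar Liouville bubbles close to the boundary were studied by Wei, Ye and Zhou \cite{WYZ}, and concentration along a boundary geodesic by del Pino, Musso and Pacard \cite{DMP}. Periodic solutions bifurcating from a lower-dimensional ground state were found by Dancer \cite{D}. The closest geometric analogues of our solutions are the Delaunay-type constant mean curvature surfaces of Ma \cite{Ma} and of Bettiol and Piccione \cite{BP}. Treating the phase of a wave as an unknown function comes from modulation theory \cite{W}.
\end{remark}

We now outline the proof. The filament has thickness of order $s^{-2}$ and lies at distance of order $s^{-1}$ from a curve $\gamma\subset\partial\Omega$. Its energy $\cF(\gamma)$ is a weighted length. We add a wave $A\cos n\theta$ in the unstable mode, and we regard both the position of the filament and its parametrization as unknown. The linearized problem then has an inverse of size $\ln s$. The reduced energy is, to leading order,
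\[
\cF(\gamma)+\mu A^2-\beta A^4,
\]
where $\mu$ measures the distance of $n$ from the resonant frequency. The main point is that $\beta\ge c\ln s$, because the wave forces the almost neutral dilation mode of the bubble. We can therefore maximize in $A$ and minimize in $\gamma$.

Section 2 introduces the curves and the approximate solutions. The linear and the nonlinear projected problems are solved in Sections 3 and 4. Section 5 is devoted to the reduced energy. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 6 and 7.

\section{Approximate solutions}

Throughout, $s$ is large, $\ep=1/s$ and $\Lambda=\ln s$. The constants $c,C>0$ do not depend on $s$ or on the parameters of the construction. We write $F_1\lesssim F_2$ if $|F_1|\le\Lambda^CF_2$. We put $\T=\R/2\pi\mathbb Z$ and denote by $P_k$ the space of real trigonometric polynomials of degree at most $k$. We fix a smooth cut-off $0\le\chi\le1$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$.

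\subsection{A manifold of curves}
By Hopf's lemma $a=|\nabla\phi|$ is positive on $\partial\Omega$. By a \emph{curve} we mean an embedding $\gamma:\T\to\partial\Omega$ for which $a(\gamma)^2|\gamma'|$ is constant. In Fermi coordinates $(y,\eta)$ along $\gamma$ the metric of $\partial\Omega$ is $f^2dy^2+d\eta^2$, with $\partial_\eta^2f=-Kf$. Define
\[
T=16\pi\ln\frac{sa}{\sqrt2},\qquad \cF(\gamma)=\int_\gamma T\,dl,\qquad k_\gamma=\partial_\eta(fT)\big|_{\eta=0},\qquad
\mathcal Q_\gamma(q)=\int_\gamma\Big(\Big|\frac{dq}{dl}\Big|^2-Kq^2\Big)dl .
\]
A variation $\dot\gamma$ has components $\dot\gamma^\parallel,\dot\gamma^\perp$ in these coordinates, and $d\cF(\dot\gamma)=\int_\T k_\gamma\dot\gamma^\perp dy$. Orthogonal complements of spaces of functions on $\T$ refer to $L^2(\T)$.

\begin{lemma}\label{curves}
Assume one of \textup{(G1)--(G3)}. There are an integer $N_0$, a compact set $\cK$ of simple closed geodesics and, for large $s$, a finite-dimensional manifold $\cM$ of curves with a smooth family of subspaces $W_\gamma\subset P_{N_0}$. The manifold is invariant under shifts of the parameter and converges smoothly as $s\to\infty$. The following hold uniformly.
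\begin{enumerate}
\item[(i)] $k_\gamma\in W_\gamma$, and $\mathcal Q_\gamma$ is nondegenerate on $W_\gamma^\perp\cap H^1(\T)$.
\item[(ii)] $\dim\cM=1+\dim W_\gamma$, and $\{\dot\gamma^\perp:\dot\gamma\in T_\gamma\cM\}$ is a complement of $W_\gamma^\perp$. In particular $\|k_\gamma\|_{C^j}\le C_j|\nabla_{\cM}\cF(\gamma)|$.
\item[(iii)] There is a compact region $\cN\subset\cM$ such that the curves $\gamma\in\cN$ with $\cF(\gamma)\le\min_{\cN}\cF+1$ stay away from $\partial\cN$ and tend to $\cK$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

We use Grayson's theorem \cite{G}: on a closed surface, the curve shortening flow of an embedded closed curve stays embedded, and either shrinks to a point in finite time or exists for all time with curvature tending to zero smoothly. We also use its consequence that every Riemannian two-sphere has a simple closed geodesic. Step 3 below is related to the min-max description of shortest geodesics in \cite{CC}.

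\begin{proof}
\emph{Step 1: choice of $\cK$ and $W_\gamma$.} Under (G1), let $\cK$ consist of the parametrizations of a nondegenerate geodesic, and put $W_\gamma=\{0\}$.

Under (G2), let $\cK$ consist of the shortest noncontractible closed geodesics of a component of positive genus. They are simple, since a crossing would give a shorter noncontractible loop. Put $W_\gamma=P_{N_0}$, with $N_0$ so large that $\mathcal Q_\gamma$ is coercive on $P_{N_0}^\perp$ for $\gamma$ near $\cK$.

In the remaining case, the component $\Sigma$ in (G3) is a sphere. Let $\cK$ consist of its shortest simple closed geodesics. Their lowest Jacobi eigenvalues are negative, because (G1) fails. For $\gamma$ near $\cK$ let $\upsilon_\gamma>0$ be the normalized first eigenfunction of $-d^2/dl^2-K$ on $\gamma$. With $N_0$ as before, put $W_\gamma=P_{N_0}\cap\upsilon_\gamma^\perp$. Then $W_\gamma^\perp=P_{N_0}^\perp\oplus\R\upsilon_\gamma$. The form $\mathcal Q_\gamma$ is coercive on the first summand and negative on the second, so it is nondegenerate on the sum.

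In each case the elements of $\cK$ have the same length $L_0$. The set $\cK$ is compact, since on an orientable surface a limit of simple closed geodesics has no transversal crossing and is not multiply covered.

\emph{Step 2: the manifold.} Let $\cM$ be the set of curves near $\cK$ with $k_\gamma/\Lambda\in W_\gamma$. For normal graphs over $\Gamma\in\cK$ this is a second order differential equation modulo a finite-dimensional space, and it depends smoothly on $1/\Lambda\ge0$. At $1/\Lambda=0$ and $\gamma=\Gamma$ its linearization is the operator of $16\pi\mathcal Q_\Gamma$ modulo $W_\Gamma$, which is invertible on $W_\Gamma^\perp$. The implicit function theorem and the regularity of solutions of the equation give (i) and (ii).

\emph{Step 3: minimality.} Let $\cM_\infty$ be the manifold for $1/\Lambda=0$, and let $L$ denote length. We claim that $L\ge L_0$ on $\cM_\infty$ near $\cK$. Only the third case needs a proof.

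Let $\gamma\in\cM_\infty$ be close to $\Gamma\in\cK$, and let $\gamma_r$ be the normal graph of $r\upsilon_\gamma$ over $\gamma$. The function $L(\gamma_r)$ is concave on a fixed interval $[-\bar r,\bar r]$. Its derivative vanishes at $r=0$, because $W_\gamma\perp\upsilon_\gamma$. If $L(\gamma)<L_0$, then all the $\gamma_r$ are shorter than $L_0$, so by Grayson's theorem they shrink to points. One of the two discs bounded by $\gamma_r$, the left or the right one, disappears. Which one is locally constant in $r$, since a curve that has entered a small convex ball stays in it. But $\gamma_{\bar r}$ and $\gamma_{-\bar r}$ lie on opposite sides of $\Gamma$, and their flows never meet $\Gamma$. For each of them the disc not containing $\Gamma$ disappears, and this is the left disc for one and the right disc for the other. This contradiction proves the claim.

A curve of $\cM_\infty$ near $\cK$ with length $L_0$ is thus a critical point of $L|_{\cM_\infty}$. By (ii) it is a geodesic, so it belongs to $\cK$. Since $\cF=16\pi\Lambda L+O(1)$, property (iii) holds when $\cN$ is the part of $\cM$ in a small fixed closed neighbourhood of $\cK$.
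\end{proof}

\subsection{The planar profile}
For $x\in\R^2$ let
\[
U=\ln\frac8{(1+|x|^2)^2},\qquad Z_0=\frac{1-|x|^2}{1+|x|^2},\qquad Z_i=\partial_iU\quad(i=1,2).
\]
Stereographic projection identifies $Q_0(\varphi)=\int(|\nabla\varphi|^2-e^U\varphi^2)dx$ with the form of $-\Delta_{S^2}-2$. Hence $Q_0$ has index one on $H^1(S^2)$, and its kernel is spanned by $Z_0,Z_1,Z_2$. Let $Z_*>0$ be the ground state in $L^2(\R^2)$:
\[
-\Delta Z_*-e^UZ_*=-\kappa^2Z_*,\qquad \int Z_*^2\,dx=1,\qquad\kappa>0 .
\]
It is radial and decays exponentially. Replacing $e^{U(x)}$ by $t^2e^{U(tx)}$ multiplies the eigenvalue by $t^2$. Differentiation at $t=1$ gives
\begin{equation}\label{twist}
\int e^UZ_*^2Z_0\,dx=\kappa^2 .
\end{equation}
Let $Z$ be the $L^2$-normalization of $\chi(\ep^{1/2}|x|)Z_*$, and put $c_i(\varphi)=\int\chi(|x|)Z_i\varphi\,dx$ for $i=1,2$.

The cross-sectional problem is posed on $D=\{X\in\R^2:|X|<\ep^{-1/2},\ X_2>0\}$, with energy
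\[
I(v)=\int_D\Big(\frac12|\nabla v|^2-\ep^2e^{-aX_2}e^v\Big)dX .
\]
For the moment $a$ is a parameter in a compact subset of $(0,\infty)$. For $|r|\le1$ put
\begin{equation}\label{V}
d=\frac{2e^r}a,\qquad m=\sqrt2\,d^2e^{-ad/2},\qquad
V=2\chi(\ep^{1/2}|X|)\ln\frac{\ep^2m^2+|X+de_2|^2}{\ep^2m^2+|X-de_2|^2},
\end{equation}
where $e_1,e_2$ is the standard basis. By composing flows of cut-off dilations and translations, choose diffeomorphisms $X=\Xi(\xi)$ of the half-plane which depend smoothly on $(a,r)$, are the identity outside a fixed compact subset of the open half-plane, and satisfy $\Xi(\xi)=de_2+m(\xi-e_2)$ in a fixed neighbourhood of $e_2$. In that neighbourhood we use the core variable
\[
x=\frac{X-de_2}{\ep m}=\frac{\xi-e_2}{\ep}.
\]
We identify a function of $X$ with its pull-back by $\Xi$. If $\partial^k$ is a derivative of order $k\ge0$ in $(a,r)$ at fixed $\xi$, then \eqref{V} gives
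\begin{equation}\label{Vb}
|\partial^k\nabla(V\circ\Xi)|\le\frac{C}{(\ep+|\xi-e_2|)(1+|\xi|)},\qquad|\partial^{k+1}(V\circ\Xi)|\le\frac C{1+|\xi|}.
\end{equation}
We write $V_1=\partial V/\partial X_1$ and $V_r=\partial V/\partial r$, the latter at fixed $X$. Then
\begin{equation}\label{V1}
\begin{gathered}
\|V_1\|_{L^2(D)}^2=16\pi\Lambda+O(1),\qquad\|V_r\|_{L^2(D)}^2\le C\Lambda,\qquad\int_DV_1V_r=0,\\
V_1=\frac{Z_1}{\ep m}+O(1),\qquad V_r=-\frac{d\,Z_2}{\ep m}+O(1)\quad\text{near }de_2 .
\end{gathered}
\end{equation}

Let $\varphi$ be an $H^1$ function on a half-disc of radius $R\le C/\ep$ which vanishes on the diameter. It satisfies Hardy's inequality $\|\varphi/X_2\|_2\le C\|\nabla\varphi\|_2$ and Trudinger's inequality $\|\varphi\|_q\le C\sqrt q\,R^{2/q}\|\nabla\varphi\|_2$. H\"older's inequality with exponent $1+1/\Lambda$ therefore gives
\begin{equation}\label{mom}
\int|\omega||\varphi|^k\le C\alpha\,(Ck\Lambda)^{k/2}\|\nabla\varphi\|_2^k\qquad\text{if }\|\omega\|_1\le\alpha,\ \ \|\omega\|_\infty\le\ep^{-4}\alpha .
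\end{equation}
Put $Q(\varphi)=I''(V)[\varphi,\varphi]$.

\begin{lemma}\label{planar}
Let $\varphi\in H^1(D)$ vanish on $\{X_2=0\}$.
\begin{enumerate}
\item[(i)] If $\|\nabla\varphi\|_2\le1$, the three quantities
\[
I(V)-16\pi\Big(\ln\frac{sa}{\sqrt2}+e^r-1-r\Big),\qquad I'(V)[\varphi],\qquad I''(V)[Z,\varphi]+\kappa^2\!\int Z\varphi\,dx
\]
are $\lesssim\ep^{1/2}$. So are their derivatives in $(a,r)$, taken with $\varphi\circ\Xi$ fixed.
\item[(ii)] If $\int Z\varphi\,dx=0$, then $\|\nabla\varphi\|_2^2\le C\Lambda Q(\varphi)+C\big(c_1(\varphi)^2+c_2(\varphi)^2\big)$.
\item[(iii)] There is a bounded radial function $\varphi_*(x)$, supported in $|x|\le\ep^{-1/2}$, such that
\[
\int Z\varphi_*\,dx=0,\qquad Q(\varphi_*)\le C/\Lambda,\qquad\int e^UZ^2\varphi_*\,dx=\kappa^2+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega=\ep^2e^{-aX_2}e^V$. Since $8m^2=(2d)^4e^{-ad}$, near $de_2$ we have
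\[
\omega\,dX=\big(1+O(\ep+\ep|x|)\big)e^Udx ,
\]
and elsewhere $\omega\le C\ep^2e^{-aX_2}$. Thus $\omega\,dX-e^Udx$ has total variation $O(\ep)$ on $D$. Moreover $\Delta V+\omega=\omega_1+\omega_2$, where $\|\omega_1\|_1\le C\ep$ and $|\omega_1|\le C/\ep$, while the term $\omega_2$ produced by the cut-off satisfies $|\omega_2|\le C\ep^{3/2}$. After pull-back by $\Xi$, the same bounds hold for derivatives in $(a,r)$. We estimate $\omega_1$ by \eqref{mom} and $\omega_2$ by Hardy's inequality, and obtain the bound for $I'(V)$. The bound for $I''(V)$ follows from \eqref{mom} and the equation of $Z_*$. Finally, $\int e^U=\int e^U\ln(1+|x|^2)=8\pi$. Up to errors of the stated size, therefore,
\[
I(V)=\frac12\int e^U\Big(4\ln\frac{2d}{\ep m}-2\ln(1+|x|^2)\Big)dx-8\pi=16\pi\Big(\ln\frac{2d}{\ep m}-1\Big),
\]
which is the asserted value.

(ii) Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|X|\le\ep^{-1/4}$, $\chi_1=0$ near $|X|=\ep^{-1/2}$, and $|\nabla\chi_i|\le C/(\Lambda|X|)$. Put $\varphi_i=\chi_i\varphi$ and extend $\varphi_1$ by zero to the plane. Hardy's inequality and \eqref{mom} give
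\[
Q(\varphi)=Q_0(\varphi_1)+\|\nabla\varphi_2\|_2^2+O(\Lambda^{-2})\|\nabla\varphi\|_2^2,\qquad\|\nabla\varphi\|_2^2\le\|\nabla\varphi_1\|_2^2+\|\nabla\varphi_2\|_2^2 .
\]
Up to an exponentially small error $\int Z_*\varphi_1dx=0$, that is, $\varphi_1$ is $Q_0$-orthogonal to $Z_*$. On that hyperplane $Q_0$ is coercive modulo its kernel. Hence $\varphi_1=\sum_{i=0}^2\alpha_iZ_i+\varphi^\perp$ with $\|\varphi^\perp\|_{H^1(S^2)}^2\le CQ_0(\varphi_1)$, up to the same error. Clearly $|\alpha_i|\le C|c_i(\varphi)|+C\|\varphi^\perp\|$ for $i=1,2$. On the disc $|X+2e_2|<1$ we have $\varphi_1=0$, $Z_0=-1+o(1)$ and $Z_1,Z_2=o(1)$. The mean of $|\varphi^\perp|$ on this disc is at most $C\Lambda^{1/2}\|\varphi^\perp\|$, by Trudinger's inequality on $S^2$. So $|\alpha_0|\le C\Lambda^{1/2}\|\varphi^\perp\|+|\alpha_1|+|\alpha_2|$, and (ii) follows.

(iii) Let $\chi_*$ be a logarithmic cut-off between $|x|=\ep^{-1/4}$ and $|x|=\ep^{-1/2}$. Then $Q_0(\chi_*Z_0)=\int|\nabla\chi_*|^2Z_0^2\le C/\Lambda$. Since $\int Z_*Z_0=0$, we obtain $\varphi_*$ by subtracting an exponentially small multiple of $Z$ from $\chi_*Z_0$. The last assertion follows from \eqref{twist}.
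\end{proof}

\subsection{The three-dimensional ansatz}
Fix $\gamma\in\cN$, let $t$ be the distance to $\partial\Omega$, and let $\cT=\{\eta^2+t^2<r_0^2\}$ with a small fixed $r_0$. We denote by $(\theta,\xi)$ the point of $\cT$ with $y=\theta$ and $(\eta,t)=\ep\xi$. A prime denotes $\partial_\theta$.

Given small functions $q=(q_0,q_1,q_2)$ of $\theta$, we evaluate $d,m,V,\Xi$ at the parameters $a=a(\theta+q_0,q_1)$ and $r=q_2$. We define $\Phi_q(\theta,\xi)$ to be the point
\[
y=\theta+\chi_0q_0,\qquad(\eta,t)=\chi_0q_1e_1+\ep\,\Xi(\xi),\qquad\text{where }\chi_0=\chi(\ep|\xi|/r_0),
\]
and extend $\Phi_q$ by the identity. It is a diffeomorphism of $\overline\Omega$ when $q_0,q_1$ are small in $C^1$. We look for solutions of \eqref{Pv} of the form
\begin{equation}\label{ansatz}
v=w\circ\Phi_q^{-1},\qquad w=V\circ\Xi+m^{-1/2}\psi(\theta)Z(x)+\varphi,
\end{equation}
where $\varphi\in H^1_0(\Omega)$ and $\int Z\varphi\,dx=0$ for almost every $\theta$.

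Choose $G\in C_c^\infty(\R)$ with $G(v)=e^v$ on $[-1,1]$. We use the energy
\[
J(v)=\frac12\int_\Omega|\nabla v|^2-\int_{\cT}be^{-s\phi}e^v-\int_{\Omega\setminus\cT}be^{-s\phi}G(v).
\]
For $v$ as in \eqref{ansatz}, the contribution of $\cT$ is $\int_\T\cL(\theta,q_0,q_0',z)\,d\theta$, where $\cL$ is an integral over $\xi$ and
\[
z=\big(q_1,\ q_1',\ q_2,\ \ep q_2',\ \psi,\ \ep^2\psi',\ \varphi(\theta,\cdot),\ \ep\varphi'(\theta,\cdot)\big).
\]
We regard $z$ as an independent variable in a Hilbert space. Its last two entries are orthogonal to $Z$, and their norms are $\|\nabla_\xi\varphi\|_{L^2(d\xi)}$ and $\|\ep\varphi'\|_{L^2(d\xi)}$.

When $q_1=q_2=0$ we have $m=4\sqrt2/(ea^2)$. By our choice of parametrization,
\[
\lambda=\lambda(\gamma)=\kappa f/m
\]
is then constant along $\gamma$. It is a fixed positive multiple of $\int_\gamma a^2dl$. We call a quantity \emph{negligible} if it is $\lesssim\ep^{1/2}$ together with each of its derivatives.

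\begin{lemma}\label{lagr}
\textup{(i)} For $|q_0|+|q_0'|+|z|\le1/\Lambda$ the function $\cL$ is smooth, and each of its derivatives is $\lesssim1$. When the last two entries of $z$ are kept equal to zero, each derivative of $\cL-\cL|_{\psi=\psi'=0}$ is $O(1)$.

\textup{(ii)} Up to negligible coefficients, the Taylor polynomial of $\cL$ of degree two in $z$ is
\begin{equation}\label{taylor}
(1+q_0')(fT+k_\gamma q_1)+\frac{\kappa\lambda}2\Big(\frac{(\ep^2\psi')^2}{\lambda^2(1+q_0')}-(1+q_0')\psi^2\Big)+\frac12B .
\end{equation}
Here $f,T,k_\gamma$ are evaluated at $y=\theta+q_0$, $\eta=0$, and $B$ is a quadratic form in $z$ which does not involve $\psi,\psi'$. For $q_0=q_0'=0$,
\begin{equation}\label{B}
\begin{gathered}
B=\partial_\eta^2(fT)\,q_1^2+16\pi fq_2^2+fQ(\varphi)+f^{-1}\|Y\|_{L^2(D)}^2+B_{\rm out}(\varphi),\\
Y=\ep\varphi'-q_1'V_1+\ep q_2'V_r ,
\end{gathered}
\end{equation}
where $\int_\T B_{\rm out}\,d\theta$ is the integral of $|\nabla\varphi|^2$ over the part of $\cT$ in which $\xi\notin D$.
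\end{lemma}

\begin{proof}
(i) Use the variables $(\theta/\ep,\xi)$ and $(y,\eta,t)/\ep$. The Jacobian matrix of $\Phi_q$ and its inverse are smooth functions of $\theta,q_0,q_0',q_1,q_1',q_2,\ep q_2'$, with bounded derivatives uniformly in $\xi$. So the Dirichlet part of $\cL$ is the integral of a quadratic form in $(\ep w',\nabla_\xi w)$ whose coefficients have the same property. By \eqref{Vb}, this pair is a smooth $L^2(d\xi)$-valued function of $(\theta,q_0,q_0',z)$ with derivatives $O(\Lambda^{1/2})$.

Next, $s\phi=(t/\ep)(\phi/t)$, where $\phi/t$ is smooth and positive. So the exponential part is $\int\tilde\omega\exp(m^{-1/2}\psi Z+\varphi)\,d\xi$, where $\tilde\omega$ and its derivatives in $(\theta,q)$ are bounded by
\[
C\ep^2(\ep+|\xi-e_2|)^{-4}+C\ep^2e^{-c\xi_2}.
\]
Expanding the exponential and applying \eqref{mom} proves the first statement. The difference in the second statement is an integral in $x$ of terms which contain $Z$ or $\nabla Z$, and whose other factors grow at most polynomially, uniformly in $\ep$. This gives the bound $O(1)$.

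(ii) For $\xi\notin D$ we have $w=\varphi$, and $\tilde\omega$ has mass $O(\ep)$ there. For $\xi\in D$ we have $y=\theta+q_0$ and $(\eta,t)=q_1e_1+\ep X$. Freezing the metric, $b$ and $\phi/t$ at $X=0$ causes relative errors $O(\ep^{1/2})$ in the Dirichlet part and $O(\ep^{1/2}(1+X_2))$ in $\tilde\omega$. Up to a negligible term, the contribution of $D$ is therefore
\[
(1+q_0')\Big(fI(v)+\frac1{2f}\|\ep\partial_yv\|_{L^2(D)}^2\Big),\qquad f=f(\theta+q_0,q_1).
\]
By Lemma \ref{planar}(i) and the chain rule, again up to negligible terms,
\begin{align*}
I(v)&=T(\theta+q_0,q_1)+8\pi q_2^2-\frac{\kappa^2}{2m}\psi^2+\frac12Q(\varphi)+\text{terms of order three in }z,\\
(1+q_0')\,\ep\partial_yv&=Y+m^{-1/2}\ep\psi'Z+\text{terms of order two in }z .
\end{align*}
In the second line the terms produced by $a'$ are negligible, since they carry a factor $\ep$. Now $\|m^{-1/2}\ep\psi'Z\|^2_{L^2(D)}=m(\ep^2\psi')^2$. The product with $Y$ is negligible, because $\varphi'\perp Z$ and because $\int ZV_1\,dX$ and $\int ZV_r\,dX$ are $O(\ep^2)$ by \eqref{V1}. Inserting $f/m=\lambda/\kappa$ gives \eqref{taylor} and \eqref{B}.
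\end{proof}

\section{The linear theory}

Put $p=\ep^\delta$. A curve $\gamma\in\cN$, an integer $n$ and a number $A>0$ are called \emph{admissible} if
\begin{equation}\label{adm}
|\nabla_{\cM}\cF(\gamma)|\le\Lambda^3p,\qquad\frac p2\le\ep^2n-\lambda(\gamma)\le\Lambda^3p,\qquad\Lambda^{-3}p\le A^2\le\Lambda^3p .
\end{equation}
We assume this in Sections 3--5. Then $n$ is comparable to $\ep^{-2}$, $\|k_\gamma\|_{C^j}\lesssim A^2$ and $\ep^{1/2}\lesssim A^{10}$.

Let $P=P_{[n/4]}$, and let $\Pi$ be the orthogonal projection onto $P$. Let $\cX$ be the space of all $\zeta=(q_0,\rho,\tau,q_1,q_2,\varphi)$ such that
\begin{itemize}
\item $q_0,\rho\in P$ have mean zero, and $\tau\in H^1(\T)$ is orthogonal to $P\cos n\theta+P\sin n\theta$;
\item $q_1\in P\cap W_\gamma^\perp$ and $q_2\in P$;
\item $\varphi\in H_0^1(\Omega)$, $\int Z\varphi\,dx=0$ for almost every $\theta$, and $\Pi c_1(\varphi)=\Pi c_2(\varphi)=0$.
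\end{itemize}
With $\zeta$ we associate the function $v$ of \eqref{ansatz} for which
\begin{equation}\label{scal}
\psi=A\big((1+\rho)\cos n\theta+\tau\big)\quad\text{and}\quad(q_1,q_2,\varphi)\text{ is replaced by }(Aq_1,Aq_2,A\varphi).
\end{equation}
The function $q_0$ shifts the phase of the wave and takes the place of the missing modes $P\sin n\theta$. We put
\begin{gather*}
j(\theta)=(q_0,q_0',\rho,\rho'/n,\tau,\tau'/n,q_1,q_1',q_2,\ep q_2',\varphi,\ep\varphi'),\\
\|\zeta\|^2=\int_\T|j|^2d\theta+\int_{\Omega\setminus\cT}|\nabla\varphi|^2,
\end{gather*}
where the last two entries of $j$ are normed as before. With $B$ as in \eqref{B}, the principal part of the Hessian will be
\begin{equation}\label{H}
H(\zeta,\zeta)=\kappa\lambda\int_\T\Big(\frac{q_0'^2}2-2q_0'\rho+\frac{\rho'^2}{2n^2}+\frac{\tau'^2}{n^2}-\tau^2\Big)d\theta+\int_\T B\,d\theta+\int_{\Omega\setminus\cT}|\nabla\varphi|^2 .
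\end{equation}
We also regard $H$ as an operator from $\cX$ to $\cX^*$.

\begin{lemma}\label{lin}
There is a splitting $\cX=\cX_1\oplus\cX_2\oplus\cX_3$, with uniformly bounded projections, such that $\varphi=0$ on $\cX_1\oplus\cX_2$ and $\cX_3$ contains all $\varphi$-components. The off-diagonal blocks of $H$ are $\lesssim\ep$, and the diagonal blocks satisfy
\[
\|H_1^{-1}\|+\|H_2^{-1}\|\le C,\qquad H_3(\zeta,\zeta)\ge c\Lambda^{-1}\|\zeta\|^2 .
\]
In particular $\|H^{-1}\|\le C\Lambda$.
\end{lemma}

\begin{proof}
Let $\cX_1$ be the space of the components $(q_0,\rho,\tau)$. It is $H$-orthogonal to the others. At a frequency $0<|k|\le n/4$, the form in $(q_0',\rho)$ has the matrix
\[
\kappa\lambda\begin{pmatrix}1/2&-1\\-1&k^2/(2n^2)\end{pmatrix},
\]
whose inverse is bounded. At the frequencies of $\tau$ we have $|k^2/n^2-1|\ge c(1+k^2/n^2)$. So $\|H_1^{-1}\|\le C$.

By \eqref{V1}, the restriction of $H$ to the $q_1$-component is
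\[
\mathcal Q^s(q)=16\pi\Lambda\,\mathcal Q_\gamma(q)+O(\|q\|_{H^1}^2).
\]
The form $\mathcal Q_\gamma$ is a compact perturbation of a coercive one, and the spaces $P\cap W_\gamma^\perp$ exhaust $W_\gamma^\perp$ as $n\to\infty$. By Lemma \ref{curves}(i), the eigenvalues of $\mathcal Q^s$ on $P\cap W_\gamma^\perp$ relative to $L^2(\T)$ thus have modulus at least $c\Lambda$. Let $\cX_2$ be spanned by the eigenfunctions with eigenvalue at most $\Lambda^3$. Let $\cX_3$ be spanned by the remaining ones and by the components $(q_2,\varphi)$. Then $\|H_2^{-1}\|\le C/\Lambda$, and
\begin{equation}\label{high}
\|q_1\|_2^2\le C\Lambda^{-2}\|q_1'\|_2^2\qquad\text{on }\cX_3 .
\end{equation}

For $q\in\cX_2$ and $\tilde q\in P\cap W_\gamma^\perp$ we have $\mathcal Q^s(q,\tilde q)\lesssim\|q\|_2\|\tilde q\|_2$. Taking for $\tilde q$ the part of $-q''$ orthogonal to $P_{N_0}$ gives $\|q\|_{H^2}\lesssim\|q\|_{H^1}$. Since $\int V_1V_r=0$, the only coupling between $\cX_2$ and $\cX_3$ is
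\[
-\ep\int_\T\frac{q'}f\int_D(V_1\circ\Xi)\det(D\Xi)\,\varphi'\,d\xi\,d\theta .
\]
We integrate by parts in $\theta$ and use \eqref{Vb} and Hardy's inequality. The result is $\lesssim\ep\|q\|_{H^2}\|\nabla\varphi\|_{L^2(\Omega)}$.

It remains to treat $H_3$. Write $c_i=c_i(\varphi)$ and $c_*=c_1(Z_1)>0$. We have $\ep|c_i(Y)|\le C\|Y\|_{L^2(D)}$, and by \eqref{V1}
\[
\ep c_1(Y)=\ep^2c_1'-\frac{c_*}mq_1',\qquad\ep c_2(Y)=\ep^2c_2'-\frac{c_*d}m\,\ep q_2',
\]
up to errors $O(\ep)(|q_1'|+|\ep q_2'|)$. Square these identities, multiply them by $m$ and $m/d$ respectively, and integrate. The mixed terms vanish, because $q_i\in P$ and $c_i\perp P$. Also $\|\ep^2c_i'\|_2\ge c\|c_i\|_2$. Hence
\[
\int_\T\|Y\|_{L^2(D)}^2\ge c\int_\T\big(q_1'^2+\ep^2q_2'^2+c_1^2+c_2^2\big),
\]
and then \eqref{V1} gives $\int_\T\|\ep\varphi'\|^2_{L^2(D)}\le C\Lambda\int_\T\|Y\|^2_{L^2(D)}$. By \eqref{high} the first term of $B$ contributes at least $-C\Lambda^{-1}\|q_1'\|_2^2$. By Lemma \ref{planar}(ii),
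\[
Q(\varphi)\ge c\Lambda^{-1}\|\nabla\varphi\|^2_{L^2(D)}-C\Lambda^{-1}(c_1^2+c_2^2).
\]
Both negative terms are absorbed by $\int_\T\|Y\|^2$, and the lemma follows.
\end{proof}

The nonlinear terms require a bound for $j$ which is uniform in $\theta$. We obtain it from the fact that the problem changes very little under a shift by one wavelength.

Let $S_\sigma$ translate the scalar components of $\zeta$ by $\sigma$, and compose $\varphi$ with the time-$\sigma$ flow of $\chi(|(\eta,t)|/2r_0)\partial_y$. In $\cT$ this flow is the translation in $\theta$. We then project the $q_1$-component onto $W_\gamma^\perp$. This changes it by $O(|\sigma|)\|\zeta\|$ and makes $S_\sigma$ a map of $\cX$ into itself. Put $[\sigma]=|\sigma|+|e^{in\sigma}-1|$. For $\zeta\in\cX$ and $g\in\cX^*$ define
\[
\|\zeta\|_*=\|\zeta\|+\sup_{0<|\sigma|\le1}\frac{\|S_\sigma\zeta-\zeta\|}{[\sigma]},\qquad
\|g\|_*=\|g\|+\sup_{0<|\sigma|\le1}\frac{\|g\circ S_{-\sigma}-g\|}{[\sigma]} .
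\]

\begin{lemma}\label{star}
We have $\sup_\theta|j(\theta)|\lesssim\|\zeta\|_*$ and $\|H^{-1}g\|_*\lesssim\|g\|_*$.
\end{lemma}

\begin{proof}
Let $\hat\jmath_k$ be the Fourier coefficients of $j$, and put $w_k=1+|k|/n+\operatorname{dist}(k,n\mathbb Z)$. Letting $\sigma\to0$, and taking $\sigma=2\pi/n$, we get $\sum w_k^2|\hat\jmath_k|^2\le C\|\zeta\|_*^2$. Since $\sum w_k^{-2}\le C\ln n$, the Cauchy--Schwarz inequality gives the first estimate.

The coefficients of $H$ have $\theta$-derivatives $\lesssim1$. A change of variables therefore gives
\[
H(S_\sigma\zeta,\tilde\zeta)-H(\zeta,S_{-\sigma}\tilde\zeta)\lesssim|\sigma|\,\|\zeta\|\,\|\tilde\zeta\| .
\]
If $H\zeta=g$, then $H(S_\sigma\zeta-\zeta)$ differs from $g\circ S_{-\sigma}-g$ by a term $\lesssim|\sigma|\|\zeta\|$. Lemma \ref{lin} now gives the second estimate.
\end{proof}

\section{Solvability of the projected equation}

For $v$ defined by \eqref{ansatz} and \eqref{scal}, put
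\[
\mathcal J(\gamma,A,\zeta)=\frac{J(v)-\cF(\gamma)}{A^2},\qquad\mu=\frac{\pi\kappa\lambda}2\Big(\frac{\ep^4n^2}{\lambda^2}-1\Big).
\]
By \eqref{adm}, $\mu$ is comparable to $\ep^2n-\lambda$, so $\mu\lesssim A^2$. For a fixed $M$ we work on the convex set
\[
\mathcal C=\big\{\zeta\in\cX:\ \|\zeta\|+\textstyle\sup_\theta|j|\le\Lambda^Mp^{1/2}\big\}.
\]
Derivatives in $\zeta$ are taken along segments of $\mathcal C$ and are estimated as multilinear forms on $\cX$.

\begin{lemma}\label{exp}
On $\mathcal C$ we have
\begin{equation}\label{Jexp}
\mathcal J=\mu+\frac12H(\zeta,\zeta)+AE(\zeta)+A^2E_0+R(A,\zeta),
\end{equation}
where $E\in\cX^*$ and $E_0\in\R$ do not depend on $A$ or $M$, and the following hold.
\begin{enumerate}
\item[(i)] $|E_0|\le C$ and $\|E\|_*\lesssim1$. If $\varphi=0$, then $|E(\zeta)|\le C\|\zeta\|$. If $\varphi$ is the only nonzero component, then
\begin{equation}\label{Ephi}
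E(\zeta)=-\frac\lambda{2\kappa}\int_\T\cos^2n\theta\int\big(1+O(\ep^{1/2})\big)e^UZ^2\varphi\,dx\,d\theta .
\end{equation}
\item[(ii)] For $k=0,1,2$, the derivatives of $R$ of order $k$ in $(A,\zeta)$ are $\lesssim A^{3-k}$. Moreover $\|\partial_\zeta R\|_*\lesssim A^2+A\|\zeta\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a functional a \emph{remainder} if it equals $\int_\T\mathcal R(\theta,n\theta,A,j(\theta))\,d\theta$, where for $|j|\lesssim A$ the derivatives of $\mathcal R$ of order $k\le2$ in $(A,j)$ are $\lesssim A^{3-k}$, also after one differentiation in either angle. A remainder satisfies (ii). For the last estimate in (ii), note that
\[
\partial_j\mathcal R(\theta+\sigma,n\theta+n\sigma,A,j(\theta+\sigma))-\partial_j\mathcal R(\theta,n\theta,A,j(\theta))\lesssim A^2[\sigma]+A|j(\theta+\sigma)-j(\theta)| .
\]
By \eqref{scal}, $z=A\hat z$, where $\hat z$ is affine in $j$ with coefficients depending on $n\theta$. At $j=0$ its only nonzero entries are the $\psi$-entries $\cos n\theta$ and $-\ep^2n\sin n\theta$. We go through the terms of $J$.

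\emph{Negligible terms.} After division by $A^2$ they are remainders, because $\ep^{1/2}\lesssim A^{10}$. The term containing $G$ also satisfies (ii). Indeed, $G$ has bounded derivatives, while $be^{-s\phi}$ and its derivative along the flow defining $S_\sigma$ are bounded by $Ce^{-cst}$. This weight has integral $O(\ep)$, and $\int_\Omega e^{-cst}\varphi^2\le C\ep^2\|\nabla\varphi\|^2_{L^2(\Omega)}$ by Hardy's inequality.

\emph{Terms of order zero and one.} The integral of $(1+q_0')(fT)(\theta+q_0)$ is $\cF(\gamma)$. Since $q_1\perp k_\gamma$, the linear term contributes
\[
A^{-1}\int_\T\big((1+q_0')k_\gamma(\theta+q_0)-k_\gamma(\theta)\big)q_1\,d\theta .
\]
This is a remainder, because $\|k_\gamma\|_{C^j}\lesssim A^2$.

\emph{Terms of order two.} Replacing $B$ by its value at $q_0=q_0'=0$ produces a remainder. With $\hat\psi=\psi/A$, the other quadratic term in \eqref{taylor} contributes
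\[
\frac\mu\pi\int_\T\frac{\hat\psi'^2}{n^2(1+q_0')}+\frac{\kappa\lambda}2\int_\T\Big(\frac{\hat\psi'^2}{n^2(1+q_0')}-(1+q_0')\hat\psi^2\Big).
\]
The first summand is $\mu$ plus a remainder. In the second we write $\hat\psi=\cos n\theta+\psi_1$, where $\psi_1=\rho\cos n\theta+\tau$. The terms of degree zero and one in $(q_0',\psi_1)$ have integral zero, and those of degree at least three form a remainder. The terms of degree two are
\[
\frac{\kappa\lambda}2\int_\T\Big(\frac{\psi_1'^2}{n^2}-\psi_1^2+2q_0'\Big(\frac{\psi_1'}n\sin n\theta-\psi_1\cos n\theta\Big)+q_0'^2\sin^2n\theta\Big).
\]
By the restrictions on the frequencies of $q_0,\rho,\tau$, this is half of the first term of \eqref{H}.

\emph{Higher terms.} By Taylor's formula their contribution is $A\int_\T\cL^\sharp d\theta$, where
\[
\cL^\sharp=\frac12\int_0^1(1-\vartheta)^2\,\partial_z^3\cL(\theta,q_0,q_0',\vartheta A\hat z)[\hat z,\hat z,\hat z]\,d\vartheta .
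\]
We expand $\cL^\sharp$ in $(A,j)$ at $(0,0)$. The constant term is a cubic form in $(\cos n\theta,\sin n\theta)$ with slowly varying coefficients, so its integral is $\lesssim1/n$ and can be put into $R$. The linear terms define $E$ and $E_0$, and the rest gives a remainder. The bounds in (i) follow from Lemma \ref{lagr}(i). Finally, for fixed $q$ the Dirichlet integral is quadratic in $(\psi,\varphi)$. So only the exponential contributes to the $\varphi$-component of $E$, and this gives \eqref{Ephi}.
\end{proof}

\begin{proposition}\label{fix}
For admissible $(\gamma,n,A)$ the equation $\partial_\zeta\mathcal J=0$ has a solution $\zeta=\zeta(\gamma,A)$ with
\[
\|\zeta\|_*+\sup_\theta|j|\lesssim A,\qquad\|\zeta+AH^{-1}E\|\lesssim A^2 .
\]
The map $A\mapsto\zeta+AH^{-1}E$ has Lipschitz constant $\lesssim A$. The function
\[
F(\gamma,A)=\cF(\gamma)+A^2\mathcal J(\gamma,A,\zeta(\gamma,A))
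\]
is of class $C^1$, and its derivatives can be computed with $\zeta$ held fixed.
\end{proposition}

\begin{proof}
The equation reads
\begin{equation}\label{fp}
\zeta=-AH^{-1}E-H^{-1}\partial_\zeta R(A,\zeta).
\end{equation}
Choose $M_1$ with $2\|H^{-1}E\|_*\le\Lambda^{M_1}$, and let $\mathcal B=\{\|\zeta\|_*\le\Lambda^{M_1}A\}$. This set is closed for the norm $\|\cdot\|$. By Lemma \ref{star} we can fix $M$ so that $2\mathcal B\subset\mathcal C$ for all admissible $A$. On $\mathcal B$ the last term of \eqref{fp} is $\lesssim A^2$ in $\|\cdot\|_*$, and its Lipschitz constant in $(A,\zeta)$ for the norm $\|\cdot\|$ is $\lesssim A$. The contraction principle gives $\zeta$ and all the estimates.

To compare $\gamma$ with a nearby fixed curve $\gamma_0$, choose diffeomorphisms $\Theta_\gamma$ of $\overline\Omega$ which carry the tube coordinates of $\gamma_0$ to those of $\gamma$. Choose also automorphisms of $P$, equal to the identity on $P\cap P_{N_0}^\perp$, which carry $P\cap W_{\gamma_0}^\perp$ to $P\cap W_\gamma^\perp$. Both can be taken smooth in $\gamma$ and equal to the identity at $\gamma_0$. They identify the spaces $\cX$, and $\gamma$ then enters $\mathcal J$ only through smooth coefficients. So for fixed $s$ the derivatives of $\mathcal J$ in $(\gamma,A,\zeta)$ up to order two are bounded on $\mathcal C$. By Lemmas \ref{lin} and \ref{exp},
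\[
\|\partial_\zeta\mathcal J(\zeta_1)-\partial_\zeta\mathcal J(\zeta_2)\|\ge c\Lambda^{-1}\|\zeta_1-\zeta_2\|\qquad\text{on }\mathcal C .
\]
Hence $\zeta(\gamma,A)$ is locally Lipschitz. The last assertion follows from Taylor's formula and $\partial_\zeta\mathcal J=0$.
\end{proof}

\section{Expansion of the reduced energy}

We first check that the reduction produces true solutions.

\begin{lemma}\label{crit}
If $(\gamma,A)$ is an interior critical point of $F$, the corresponding function $v$ is a smooth solution of \eqref{Pv}.
\end{lemma}

\begin{proof}
\emph{Step 1: variations with $\Phi_q$ fixed.} The energy $J(v)$ is stationary under all variations of $(\gamma,A,\zeta)$. Define $\mathcal P:H^1_0(\Omega)\to P^3$ by
\[
\mathcal P\dot w=\Big(\Pi\Big(m^{1/2}\sin n\theta\int Z\dot w\,dx\Big),\ \Pi c_1(\dot w),\ \Pi c_2(\dot w)\Big).
\]
Varying $A,\rho,\tau,\varphi$ with $\Phi_q$ fixed, we find that $J'(v)[\dot w\circ\Phi_q^{-1}]=0$ whenever $\mathcal P\dot w=0$. So $J'(v)$ is a finite linear combination of smooth functions supported near the core.

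By \eqref{mom} and the bound for $\sup|j|$, the nonlinear term in $J'(v)$ belongs to every $L^k(\Omega)$, $k<\infty$. Hence $v\in W^{2,k}(\Omega)$. Outside the tube of radius $r_0/2$, both this term and $\nabla v$ are $o(1)$ in $L^2$. Local elliptic estimates give $v=o(1)$ outside the tube of radius $3r_0/4$. Thus the truncation $G$ is inactive, and it remains to prove that $J'(v)=0$.

\emph{Step 2: variations of the geometry.} The variations $(\dot\gamma,\dot q_0,\dot q_1,\dot q_2)$ form a space of dimension $3\dim P$, by Lemma \ref{curves}(ii). Since $v\in W^{2,k}$, each of them produces a variation $\dot v\in W^{1,k}_0(\Omega)$, and $J'(v)[\dot v]=0$. It suffices to show that the map sending such a variation to $\mathcal P(\dot v\circ\Phi_q)$ is injective. It is then onto $P^3$, and Step 1 gives $J'(v)=0$.

Put
\[
\alpha_0=A(\dot q_0+\dot\gamma^\parallel),\qquad\alpha_1=A\dot q_1+\dot\gamma^\perp,\qquad\alpha_2=\ep dA\dot q_2 .
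\]
A tangent vector of $\cM$ is the sum of a shift of the parameter and a vector of size $O(\|\dot\gamma^\perp\|_2)$. Also $\dot q_0$ has mean zero. So Lemma \ref{curves}(ii) gives
\[
A|\dot\gamma|+\|\dot\gamma^\perp\|_2+A\|\dot q_0\|_2+A\|\dot q_1\|_2+\ep A\|\dot q_2\|_2\le C\|\alpha\|_2 .
\]
In the rest of the proof we work on the support of $Z$, and errors are measured in $L^2(dx)$ with a fixed polynomially decaying weight. The point $(\theta,x)$ is sent to
\[
(y,\eta,t)=(\theta+q_0,\ Aq_1+\ep^2mx_1,\ \ep d+\ep^2mx_2).
\]
Under the variation it moves with velocity $(\alpha_0/A,\alpha_1,\alpha_2)$, up to an error $\lesssim A(1+|x|)\|\alpha\|_2$ in $L^2(d\theta)$. The variation of $\ep^2w$ is $O(\ep)\|\alpha\|_2$. Since $\sup|j|\lesssim A$, we have uniformly in $\theta$
\[
\ep^2(\partial_\eta v,\partial_tv)-m^{-1}(Z_1,Z_2)\lesssim A,\qquad\ep^2\partial_yv+\ep^2nAm^{-1/2}\sin n\theta\,Z\lesssim A^2 .
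\]
The chain rule now gives, up to an error $\lesssim A\|\alpha\|_2$,
\[
\ep^2\,\dot v\circ\Phi_q=\ep^2n\,m^{-1/2}\alpha_0\sin n\theta\,Z-m^{-1}(\alpha_1Z_1+\alpha_2Z_2).
\]
The vector $(\alpha_0,-\alpha_1,-\alpha_2/d)$ lies within $O(\|\alpha\|_2/n)$ of $P^3$. So its scalar product with $\ep^2\mathcal P(\dot v\circ\Phi_q)$ is
\[
\int_\T\Big(\frac{\ep^2n}2\alpha_0^2+\frac{c_*}m\alpha_1^2+\frac{c_*}{md}\alpha_2^2\Big)d\theta+o(1)\|\alpha\|_2^2\ge c\|\alpha\|_2^2 .
\]
This proves injectivity. Since $v$ is bounded, elliptic regularity shows that it is smooth.
\end{proof}

\begin{proposition}\label{energy}
There is a number $\beta=\beta(\gamma,n)$ with $c\Lambda\le\beta\le C\Lambda^2$ such that
\begin{equation}\label{F}
F-\big(\cF(\gamma)+\mu A^2-\beta A^4\big)\lesssim A^5,\qquad\frac{\partial F}{\partial(A^2)}-\big(\mu-2\beta A^2\big)\lesssim A^3 .
\end{equation}
Moreover, $F$ is a strictly concave function of $A^2$.
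\end{proposition}

\begin{proof}
Put $\beta=\frac12E(H^{-1}E)-E_0$. By \eqref{Jexp} and Proposition \ref{fix}, at $\zeta=\zeta(\gamma,A)$ we have
\[
\mathcal J=\mu-\beta A^2+R_1(A),\qquad\frac{d\mathcal J}{dA}=E(\zeta)+2AE_0+\partial_AR=-2\beta A+R_1'(A),
\]
where $R_1\lesssim A^3$, $R_1'\lesssim A^2$, and $R_1'$ has Lipschitz constant $\lesssim A$. This gives \eqref{F}. The error in the second formula of \eqref{F} is $R_1+\frac12AR_1'$, and its Lipschitz constant with respect to $A^2$ is $\lesssim A$. Strict concavity will therefore follow from the lower bound for $\beta$.

By Lemma \ref{exp}(i) and \eqref{mom} we have $\|E\|\le C\Lambda^{1/2}$, so $\beta\le C\Lambda^2$. By Lemmas \ref{lin} and \ref{exp}(i), the blocks $\cX_1$ and $\cX_2$ contribute $O(1)$ to $\beta$. Since $H_3$ is positive,
\[
2\beta=\sup_{0\ne\zeta\in\cX_3}\frac{E(\zeta)^2}{H(\zeta,\zeta)}+O(1).
\]
Take for $\zeta$ the element whose only nonzero component is the function $\varphi_*$ of Lemma \ref{planar}(iii). It does not depend on $\theta$, so $H(\zeta,\zeta)=\int_\T fQ(\varphi_*)\,d\theta\le C/\Lambda$. By \eqref{Ephi}, $E(\zeta)=-\frac\pi2\kappa\lambda+o(1)$. Hence $\beta\ge c\Lambda$.
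\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $\gamma_*$ minimize $\cF-p\lambda$ on $\cN$, and put
\[
\mathcal I_s=\{n\in\mathbb Z:\ p\le\ep^2n-\lambda(\gamma_*)\le3p\}.
\]
This set has at least $2ps^2-1\ge s^{2-\delta}$ elements.

\begin{lemma}\label{minmax}
For every $n\in\mathcal I_s$ the function $F$ has an interior critical point $(\gamma,A)$ with $\cF(\gamma)\le\min_{\cN}\cF+1$.
\end{lemma}

\begin{proof}
Put
\[
\mathcal E(\gamma)=(\cF-p\lambda)(\gamma)-(\cF-p\lambda)(\gamma_*)\ge0,\qquad\ell(\gamma)=\ep^2n-\lambda(\gamma).
\]
Then $\cF=F_0+\mathcal E-p\ell$ with a constant $F_0$. Consider the compact set
\[
\mathcal D=\{\gamma\in\cN:\ \mathcal E\le\Lambda^3p^2,\ \ p/2\le\ell\le\Lambda^3p\},
\]
which contains $\gamma_*$. On $\mathcal D$ we have $\cF\le\min_{\cN}\cF+Cp$, so $\mathcal D$ stays away from $\partial\cN$ by Lemma \ref{curves}(iii). Since $\mathcal E\ge0$ and its Hessian is $O(\Lambda)$, we get $|\nabla_{\cM}\mathcal E|^2\le C\Lambda\mathcal E$ on $\mathcal D$. Hence $|\nabla_{\cM}\cF|\le C\Lambda^2p$ there, and the curves of $\mathcal D$ are admissible.

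By Proposition \ref{energy}, for $\gamma\in\mathcal D$ the function $F(\gamma,\cdot)$ has a unique maximum point. It satisfies
\[
A^2=(1+o(1))\frac\mu{2\beta}\in[c\Lambda^{-2}p,\ C\Lambda^2p],
\]
so it is interior. Since $F$ is $C^1$ and the maximum point is unique, $\bar F(\gamma)=\max_AF(\gamma,A)$ is differentiable in the interior of $\mathcal D$, with gradient $\nabla_\gamma F$. By \eqref{F},
\[
\bar F-F_0=\mathcal E-p\ell+\frac{\mu^2}{4\beta}+o(p^2).
\]
At $\gamma_*$ we have $\mu^2/\beta\le Cp^2/\Lambda$, so the right side is at most $-p^2+o(p^2)$. On $\partial\mathcal D$ it is at least $-\frac12p^2+o(p^2)$. This is clear if $\ell=p/2$ or $\mathcal E=\Lambda^3p^2$. If $\ell=\Lambda^3p$, it follows from $\mu^2/(4\beta)\ge c\Lambda^4p^2>p\ell$. Hence $\bar F$ has an interior minimum, which gives the required critical point.
\end{proof}

Lemmas \ref{crit} and \ref{minmax} provide a smooth solution $u=u_{s,n}=v-s\phi+\ln b$ of \eqref{P} for each $n\in\mathcal I_s$. We have $e^u=be^{-s\phi}e^v$. By \eqref{mom} and $\sup|j|\lesssim A$, the pull-back by $\Phi_q$ of the measure with density $e^u$ differs from $e^{U(x)}dx\,f\,d\theta$ by $o(1)$ in total variation. Since $\int e^U=8\pi$ and $\gamma$ tends to $\cK$, the convergence stated in Theorem \ref{thm1} follows. The proof is completed by the next lemma.

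\begin{lemma}
For fixed large $s$, the function $u_{s,n}$ determines $n$.
\end{lemma}

\begin{proof}
Extend $a$ to a smooth positive function on $\overline\Omega$, and put $\tilde u=u-4\ln(sa)-\ln(e^2/4)$. In the coordinates $(n\theta,x)$, with $|x|\le3$, compare $\tilde u$ with
\[
u_0=-2\ln(1+|x|^2)+Am^{-1/2}\cos n\theta\,Z(x).
\]
By \eqref{ansatz}, \eqref{scal} and Proposition \ref{fix}, $\tilde u-u_0\lesssim A^2$ in $L^2(dx)$, uniformly in $\theta$. By \eqref{mom}, $e^{\tilde u}$ is locally bounded in every $L^k$. By Bernstein's inequality for the trigonometric polynomials $q_i$, these coordinates are related to the Euclidean ones, magnified by $\ep^{-2}$, by a diffeomorphism with bounded derivatives of every order. Equation \eqref{P} then bounds $\tilde u$ locally in every $C^k$. Interpolation gives
\[
|\tilde u-u_0|\le p^{7/8}\qquad\text{for }|x|\le2 .
\]

Thus $\{\tilde u>-3\}$ has a component $\mathcal O$ which contains $\{|x|\le\frac32\}$ and is contained in $\{|x|<2\}$. It carries at least the fraction $\frac9{13}+o(1)$ of $\int_\Omega e^u$. So $\mathcal O$ is determined by $u$, as the only component which carries more than half of that integral.

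We count the components of $\mathcal O\cap\{\tilde u>-p^{3/4}\}$ which meet $\{\tilde u>p^{3/4}\}$. Note that $A\gg p^{3/4}\gg p^{7/8}$. On the $n$ sections where $\cos n\theta=-1$ we have $\tilde u<-p^{3/4}$, so these sections divide $\mathcal O$ into $n$ cells which no such component can leave. In each cell, $\tilde u>p^{3/4}$ at the point where $x=0$ and $\cos n\theta=1$. Any other point of the cell with $\tilde u>p^{3/4}$ has $u_0>0$. It can be joined to the first point by moving radially to $x=0$ and then along the axis. On this path $u_0\ge0$, so $\tilde u>-p^{3/4}$. Hence there are exactly $n$ such components.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

It suffices to consider $\delta\le1/10$. If all components of $\partial\Omega$ are spheres, then by Alexander's theorem $\Omega$ is homeomorphic to a ball with finitely many disjoint closed balls removed, and so it is simply connected. Hence (1) implies (G2). In case (2) we have $\mathcal Q_\Gamma(1)=-\int_\Gamma K\,dl<0$ for every simple closed geodesic $\Gamma$ of the given component, so (G3) holds. Thus Theorem \ref{thm1} applies in all three cases.

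It remains to show that (G1) is an open and dense condition. It is open by the implicit function theorem. For density, take a simple closed geodesic $\Gamma\subset\partial\Omega$, which exists as recalled in Section 2.1. Let $\mathsf k(y)$ be the normal curvature of $\partial\Omega$ in the direction of $\Gamma$. Its modulus is the curvature of the closed space curve $\Gamma$, so $\mathsf k\not\equiv0$.

Move $\partial\Omega$ in the normal direction by the amount $\sigma\chi(|\eta|/r_0)\eta^2\mathsf k(y)$. The new surface is tangent to the old one along $\Gamma$, so $\Gamma$ remains a geodesic. Along $\Gamma$ only the $\eta\eta$-entry of the second fundamental form changes, and $K$ becomes $K+2\sigma\mathsf k^2$. An eigenfunction of the Jacobi operator cannot vanish on an interval, so each eigenvalue is strictly decreasing in $\sigma$. Therefore $\Gamma$ is nondegenerate for all small $\sigma\ne0$. This completes the proof. \qed

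\end{document}
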